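\documentclass[english]{amsart}

\usepackage{mathrsfs}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\tr}{\operatorname{tr}}

\title{Generic rigidity of solutions for semilinear elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a generic nonlinearity $f$ depending on $u$ alone, we prove that the bound states of
\[
\Delta u-u+f(u)=0
\]
in $\R^N$ are nondegenerate and are determined by their energy up to congruence. This holds in every dimension for solutions which have full rank or depend on at most three Cartesian or radial variables. It therefore holds for all solutions when $N\leq 3$, and the moduli space is then discrete. We also prove generic nondegeneracy for the Dirichlet problem in a fixed domain. In $\R^{16}$, the classification by energy fails if no restriction is placed on the solutions.
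\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the set of all solutions of
\begin{equation}
\Delta u-u+f(u)=0
\label{eq:main}
\end{equation}
which are defined in $\R^N$, $N\geq 2$, and tend to $0$ at infinity. The function $f$ is smooth and $f(0)=f'(0)=0$. The nonzero solutions are called {\em bound states}. They decay exponentially and have finite energy
\[
\mathcal E(u):=\frac12\int_{\R^N}(|\nabla u|^2+u^2)\,dx-\int_{\R^N}\hat f(u)\,dx,\qquad \hat f(s):=\int_0^s f .
\]
A {\em Jacobi field} of $u$ is a solution $\phi$ of
\[
L\phi:=-\Delta\phi+\phi-f'(u)\,\phi=0
\]
which tends to $0$ at infinity. The derivatives $Ku$ of $u$ along Killing fields $K$ form a space $\mathcal Z(u)$ of Jacobi fields, and $u$ is {\em nondegenerate} if there are no others. This property is used in gluing constructions and in the study of the dynamics near $u$, see for instance \cite{CY}.

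Many bound states are known for the subcritical powers $f(u)=|u|^{q-1}u$. Berestycki and Lions \cite{BL} found infinitely many radial ones. Nonradial ones were obtained by Bartsch and Willem \cite{BW}, by Lorca and Ubilla \cite{LU}, and by Musso, Pacard and Wei \cite{MPW}. Ao, Musso, Pacard and Wei \cite{AMPW} showed that the cubic equation in the plane has infinitely many bound states with no symmetry at all. The rigidity results concern particular solutions. The positive solution is unique and nondegenerate \cite{Kw}. For $N\geq3$, Tang \cite{T} proved that a radial solution is determined, up to sign, by its number of nodes. Ao, Musso and Wei \cite{AMW} proved the nondegeneracy of solutions constructed in \cite{MPW}. It is stated in \cite{AMPW} that the whole moduli space, that is, the set of bound states modulo isometries, is expected to be discrete. This leads to the question:

\begin{center}
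{\em Are all bound states rigid, and what distinguishes one from another?}
\end{center}

We address it for generic nonlinearities. Let $\mathscr F$ be either the space of all $f$ as above or the subspace of odd ones. We call the latter the {\em odd case}. Two solutions $u,u'$ are {\em congruent} if $u'=u\circ\gamma$ for an isometry $\gamma$, or $u'=\pm u\circ\gamma$ in the odd case. A property is {\em generic} if it holds on a countable intersection of dense open subsets of $\mathscr F$. Our results hold both for the topology of $C^\infty$ convergence on compact sets and for the Whitney topology. Each makes $\mathscr F$ a Baire space \cite[Chapter 2]{Hi}.

In suitable Euclidean coordinates, write $x=(x_1,\dots,x_k)\in\R^{n_1}\times\dots\times\R^{n_k}$. The associated {\em block variables} are $y_j:=x_j$ if $n_j=1$ and $y_j:=|x_j|$ if $n_j\geq2$. We say that $u$ {\em depends on $k$ block variables} if it is annihilated by the infinitesimal rotations of each factor of such a decomposition. This is always true with $k=N$.

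Next, let $\mathscr A(u)$ be the smallest algebra of functions which contains $1$ and $u$ and is stable under $\Delta$. The {\em rank} of $u$ is the largest number of elements of $\mathscr A(u)$ whose differentials are independent at some point. It counts the variables which are needed to write down the equation for $u$.

\begin{definition}
A nonzero solution $u$ is {\em admissible} if it depends on $k$ block variables, where either $k\leq 3$ or $k$ is the rank of $u$.
\end{definition}

Thus every bound state is admissible when $N\leq3$. In any dimension, the solutions of rank $N$ are admissible, and so is any bound state having the continuous symmetries of one of the solutions of \cite{BL,BW,LU,MPW}. Our main result is the following.

\begin{theorem}
\label{th:main}
Let $N\geq2$. For generic $f\in\mathscr F$, every admissible bound state $u$ of (\ref{eq:main}) has the following properties:
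\begin{itemize}
\item[(i)] $u$ is nondegenerate;
\item[(ii)] any bound state with the same energy as $u$ is congruent to $u$.
\end{itemize}
\end{theorem}

No symmetry is imposed on the Jacobi fields in (i), nor on the second bound state in (ii). In low dimensions, we obtain the generic form of the expectation of \cite{AMPW}.

\begin{corollary}
\label{co:main}
Let $N=2$ or $3$. For generic $f\in\mathscr F$, the space of congruence classes of bound states is countable, it is discrete for uniform convergence, and the energy is injective on it.
\end{corollary}

The method also applies to the Dirichlet problem in a smooth, bounded, connected domain $\Omega$. There we drop the condition $f'(0)=0$ from the definition of $\mathscr F$. Jacobi fields are required to vanish on $\partial\Omega$, and $\mathcal Z(u)$ is defined with the Killing fields tangent to $\partial\Omega$.

\begin{theorem}
\label{th:domain}
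Fix $\Omega\subset\R^N$. For generic $f\in\mathscr F$, the zero solution and all admissible solutions of (\ref{eq:main}) with $u=0$ on $\partial\Omega$ are nondegenerate. These are all the solutions if $N\leq3$. They are also all the solutions if the shape operator $A$ of $\partial\Omega$ is such that $\tr A,\dots,\tr A^{N-1}$ have independent differentials at one point.
\end{theorem}

In particular, in a planar or three dimensional domain without rotational symmetry, all equilibria of $u_t=\Delta u+f(u)$ are hyperbolic for generic $f$ with $f(0)=0$. On an interval, generic hyperbolicity with respect to $f(u)$ is due to Brunovsk\'y and Chow \cite{BC}, see also \cite{Pe}. In higher dimensions it is known when $f$ may depend on $x$ \cite{BP}, or when the domain is perturbed \cite{ST,He}. We are not aware of an earlier result covering all solutions in a fixed domain with $f=f(u)$. Within this class, Pol\'a\v cik \cite{Po} has shown that transversality of stable and unstable manifolds is not generic.

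We do not settle the question for the exact nonlinearity $u^3$, although the theorems apply to arbitrarily small perturbations of it. We do not prove that there are finitely many bound states below a given energy. For $N\geq4$, we do not know whether (i) holds for solutions which are not admissible. We show in section~9 that (ii) can fail for them.

\section{Description of the proof and comments}

The usual transversality argument does not work here. Changing $f$ in the direction $g$ changes the equation by $g(u)$, and such functions are far from dense. For instance, if $u$ has a symmetry, they are all orthogonal to a Jacobi field which is odd under it.

We argue by contradiction. If degenerate solutions existed for a nonmeagre set of analytic nonlinearities, we could select a solution $u$ and a Jacobi field $\phi\notin\mathcal Z(u)$ depending smoothly on $f$ in an open set. Differentiating the equation in $f$ gives
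\[
\int g(u)\,\phi\,dx=0\qquad\text{for all } g .
\]
Hence $u+t\phi$ has the same distribution function as $u$, to first order. Likewise, two solutions whose energies agree for all $f$ have the same distribution function. For a single $f$ this says little. We exploit the fact that it holds for all $f$.

Regard the value $s$ of $u$ as a time variable. The level set $\{u=s\}$, together with the function $p=\frac12|\nabla u|^2$ on it, evolves under a vector field of the form
\[
X+(s-f(s))\,Y ,
\]
where $X$ and $Y$ do not depend on $f$. This is a control system in which the control is the nonlinearity. Using rapidly oscillating variations of $f$, we show that an identity valid for all $f$ can be differentiated along $X$ and $Y$ separately. The commutators of $X$ and $Y$ then turn the distribution function of $u$ into the joint distribution of $u$, $p$ and a large algebra of curvature invariants of the level sets. For an admissible solution, this joint distribution determines $u$ up to congruence.

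To treat Jacobi fields we need these identities to second order in $t$, because we apply them to squares of relations between the invariants. The second order term of the deformation may be obstructed. We cancel the obstruction by a source term supported near other level sets, which is built from the first order identities in such a way that it does not affect the distribution function.

Sections~3 and 4 contain the geometry. In section~5 we study oscillating variations of $f$, and in section~6 we derive the identities. Section~7 rules out persistent degeneracy and persistent coincidence of energies. The theorems are proved in section~8, and examples are given in section~9.

Several ingredients have classical models. Differentiating an identity along the vector fields of a control system is the basis of the observability theory of Hermann and Krener \cite{HK}. Recovering an object from the relations between its differential invariants is Cartan's method of equivalence, see \cite{Ol}. The algebra $\mathscr A(u)$ is an analogue of the Laplacian algebras of polynomials of Mendes and Radeschi \cite{MR}.

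\section{Fronts}

\subsection{Definitions and basic properties}

\begin{definition}
A {\em front} is a pair $(\Sigma,p)$, where $\Sigma\subset\R^N$ is a smooth closed hypersurface, possibly disconnected, with a unit normal $\nu$, and $p$ is a smooth positive function on $\Sigma$.
\end{definition}

We write $A:=d\nu$ and $H:=\tr A$. In this section $\nabla$ is the covariant derivative of $\Sigma$. A {\em curvature scalar} is a linear combination of $1$ and of complete contractions of products of the tensors $\nabla^jA$. A {\em local density} is defined in the same way, except that factors $\nabla^jp$ and $\chi(p)$, with $\chi\in C^\infty(0,\infty)$, are also allowed. A {\em local functional} is the integral over $\Sigma$ of a local density, viewed as a function of the front.

When $\Sigma$ moves with normal velocity $V$, its metric varies by $2VA$, its area element by the factor $HV$, and $\nabla^jA$ by
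\begin{equation}
-\nabla^{j+2}V+\sum_{i+k+l=j}\nabla^iV*\nabla^kA*\nabla^lA ,
\label{eq:var}
\end{equation}
where $*$ stands for contractions with constant coefficients. The variation of a curvature scalar $b$ is denoted by $b'[V]$. For example $H'[V]=-\Delta_\Sigma V-|A|^2V$. The derivative of $b$ along parallel hypersurfaces is $\partial_\nu b:=b'[1]$.

A path of fronts has velocity $(V,W)$ if $\Sigma$ moves with normal velocity $V$ and if $W$ is the derivative of $p$ along the normal trajectories. If $V$ and $W$ are local densities, the derivative of a local functional in the direction $(V,W)$ is a local functional. For $\chi\in C^\infty(0,\infty)$ and a curvature scalar $b$, we denote by $X_\chi$ and $Y_b$ the derivatives in the directions
\[
X_\chi:\quad (V,W)=(\chi'(p),-H\chi(p)),\qquad\qquad Y_b:\quad (V,W)=(0,b).
\]
For $k\geq1$ we set
\[
P_k(b):=H\,b^k+k\,b'[b^{k-1}] .
\]

\begin{lemma}
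\label{le:bracket}
Let $\mathcal O$ be a vector space of local functionals which is stable under $X_\chi$ and $Y_b$. If $b=1$, it is stable under $X_{\chi'}$. If $\chi(p)=p^k$, it is stable under $Y_{P_k(b)}$.
\end{lemma}

\begin{proof}
Let $T_\tau(\Sigma,p):=(\Sigma,p+\tau b)$. By the chain rule, $(X_\chi(I\circ T_\tau))\circ T_{-\tau}$ is the derivative of $I$ in the direction
\[
V=\chi'(p-\tau b),\qquad W=-H\chi(p-\tau b)+\tau\,b'[\chi'(p-\tau b)] .
\]
Its $k$-th derivative at $\tau=0$ is $\sum_j(-1)^j\binom kj Y_b^jX_\chi Y_b^{k-j}I$, which belongs to $\mathcal O$ if $I$ does. If $b=1$, the first derivative of $(V,W)$ is the direction of $-X_{\chi'}$. If $\chi(p)=p^k$, the $k$-th derivative of $(V,W)$ is $(-1)^{k-1}k!\,(0,P_k(b))$.
\end{proof}

\subsection{An algebra of curvature scalars}

Let $\mathcal Y$ be the smallest vector space of curvature scalars which contains $1$ and is stable under all the maps $P_k$. Let $\mathcal B$ be the algebra generated by $\mathcal Y$. Since $H=P_1(1)\in\mathcal Y$, we have
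\begin{equation}
b'[b^j]\in\mathcal B\qquad\text{for all } b\in\mathcal Y,\ j\geq0 .
\label{eq:bbj}
\end{equation}

\begin{lemma}
\label{le:W}
For each $m\geq1$ there exists $H_m\in\mathcal Y$ such that the operator $H_m'-\Delta_\Sigma^m$ has order at most $2m-2$.
\end{lemma}

\begin{proof}
By polarization of $P_2$, the space $\mathcal Y$ contains $Hbc+b'[c]+c'[b]$ whenever it contains $b$ and $c$. Define
\[
H_1:=-H,\qquad H_{m+1}:=-\tfrac12\left(H^2H_m+H_m'[H]+H'[H_m]\right).
\]
Give $\nabla^jA$ the weight $j+1$. By (\ref{eq:var}) and induction, $H_m+\Delta_\Sigma^{m-1}H$ is a sum of contractions of total weight $2m-1$, each having at least three factors. These only involve $\nabla^jA$ with $j\leq 2m-4$. The statement now follows from (\ref{eq:var}).
\end{proof}

Given $c=(c_1,\dots,c_r)\in\mathcal Y^r$, with $r\geq0$, we set
\[
\Gamma_{ij}:=\nabla c_i\cdot\nabla c_j,\qquad \delta:=\Gamma_{11}\cdots\Gamma_{rr}.
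\]
Let $\mathcal B_c$ be the set of curvature scalars $e$ such that $\delta^me\in\mathcal B$ for all large $m$.

\begin{proposition}
\label{pr:algebra}
The set $\mathcal B_c$ is an algebra which is stable under $\partial_\nu$. It contains $\mathcal B$, the $\Gamma_{ij}$ and the $\Delta_\Sigma c_i$.
\end{proposition}

\begin{proof}
For $b\in\mathcal Y$, the scalar $x\mapsto b'[(b-b(x))^j](x)$ belongs to $\mathcal B$, by (\ref{eq:bbj}) and the binomial formula. Let $h\in\mathcal Y$ and take $m$ so large that $h'$ has order at most $2m-2$. Choose $b=H_m+\tau h$ and $j=2m$ or $2m-1$. Only the part $\Delta_\Sigma^m$ of $b'$ contributes. Taking the coefficient of $\tau^j$, we find that $\Delta_\Sigma^m[(h-h(x))^j](x)$ belongs to $\mathcal B$. This is $j!$ times the coefficient of $\lambda^j$ in
\[
e^{-\lambda h}\Delta_\Sigma^me^{\lambda h}=\left(\lambda^2a+\lambda\,(2\nabla h\cdot\nabla+\Delta_\Sigma h)+\Delta_\Sigma\right)^m1,\qquad a:=|\nabla h|^2 .
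\]
Hence, for all large $m$,
\begin{equation}
a^m\in\mathcal B,\qquad a^{m-1}\Delta_\Sigma h+(m-1)\,a^{m-2}\,\nabla h\cdot\nabla a\in\mathcal B .
\label{eq:am}
\end{equation}

The first relation gives $\delta^m\in\mathcal B$ for large $m$, so $\mathcal B_c$ is an algebra containing $\mathcal B$. A derivation $D$ of the curvature scalars which maps $\mathcal Y$ into $\mathcal B_c$ preserves $\mathcal B_c$, since $\delta^mDe=D(\delta^me)-e\,D(\delta^m)$. This applies to $\partial_\nu$, by (\ref{eq:bbj}). It also applies to $\nabla c_i\cdot\nabla$. Indeed, for $e\in\mathcal Y$, the term linear in $\tau$ in the first relation for $h=c_i+\tau e$ gives $\Gamma_{ii}^{m-1}\nabla c_i\cdot\nabla e\in\mathcal B$. Thus $\Gamma_{ij}$ and $\nabla c_i\cdot\nabla\Gamma_{ii}$ belong to $\mathcal B_c$. The second relation in (\ref{eq:am}) then gives $\delta^{m-1}\Delta_\Sigma c_i\in\mathcal B_c$, and hence $\Delta_\Sigma c_i\in\mathcal B_c$.
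\end{proof}

\section{Reductions}

From now on, $\Omega$ is $\R^N$ or a bounded domain as in Theorem~\ref{th:domain}, and solutions vanish at infinity or on $\partial\Omega$. Their nonzero level sets are compact. Hence, if a Killing field annihilates $u$, its orbits through the points of $\{u\neq0\}$ are bounded and stay in this set.

\subsection{Definitions and basic properties}

\begin{definition}
A {\em reduction} is a submersion $\Phi$ from an open subset of $\R^N$ to $\R^k$ such that, for some functions $\mathsf g^{ij}$ and $\mathsf b^i$,
\begin{equation}
\nabla\Phi^i\cdot\nabla\Phi^j=\mathsf g^{ij}(\Phi),\qquad \Delta\Phi^i=\mathsf b^i(\Phi).
\label{eq:red}
\end{equation}
Functions of $\Phi$ are called {\em basic}.
\end{definition}

We only use this notion locally, so fibers may be assumed connected. A reduction is a Riemannian submersion, and $\Delta$ preserves basic functions. The algebra $\mathscr A(u)$ contains $\nabla a\cdot\nabla b=\frac12(\Delta(ab)-a\Delta b-b\Delta a)$ when it contains $a$ and $b$. Consider a point where the dimension of $\{da:a\in\mathscr A(u)\}$ is locally maximal. Near it, a maximal independent family in $\mathscr A(u)$ is a reduction for which all of $\mathscr A(u)$ is basic. We call it {\em the reduction of $u$}.

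We need two classical facts. The first is the theorem of Levi-Civita and Segre \cite[Chapter 3]{CR}: if $k=1$, then locally $\Phi$ is a function of one Cartesian coordinate, or of the distance to an affine subspace of codimension at least $2$. The second is the Riccati equation $\nabla\rho\cdot\nabla\tr(\nabla^2\rho)^j=-j\tr(\nabla^2\rho)^{j+1}$, valid when $|\nabla\rho|=1$. Starting from $\Delta\rho$, it shows that
\begin{equation}
\text{if $\rho$ is basic and $|\nabla\rho|=1$, then all the $\tr(\nabla^2\rho)^j$ are basic.}
\label{eq:riccati}
\end{equation}

\begin{lemma}
\label{le:three}
A real analytic admissible solution of rank $k$ depends on $k$ block variables.
\end{lemma}

\begin{proof}
A Killing field which annihilates $u$ on an open set annihilates it everywhere, and no translation does so. Hence a solution of rank $1$ is radial, by the theorem of Levi-Civita and Segre. The only other case to consider is that of a function of $y=(y_1,y_2,y_3)$ which has rank $2$. Its reduction is then a Riemannian submersion from an open set of the Euclidean space $\R^3_y$ to a surface.

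Take basic coordinates $\rho_1,\rho_2$ with $|\nabla\rho_i|=1$. If $n_j\geq2$, then $\partial_j\rho_i/y_j$ is an eigenvalue of the Hessian of $\rho_i$ in $\R^N$, so it is basic by (\ref{eq:riccati}). Thus
\begin{equation}
\nabla a\cdot\nabla\ln y_j\ \text{ is basic, whenever $a$ is basic and $n_j\geq2$.}
\label{eq:logy}
\end{equation}
It follows that the Laplacian of $\R^3_y$ preserves basic functions. This means that the $1$-form $\kappa$ dual to the curvature vector of the fibers comes from the base.

Let $\xi$ be the unit tangent field of the fibers, $\vartheta$ the dual form, and $\varpi$ the area form of the base. Then $d\vartheta=\vartheta\wedge\kappa+\alpha\,\varpi$. By O'Neill's formula \cite{ON}, the Gauss curvature of the base is $\frac34\alpha^2$, so $\alpha$ is basic. Hence $0=d^2\vartheta=-\vartheta\wedge d\kappa$, and $\kappa=-d\ln h$ with $h$ basic. The field $K:=h\,\xi$ is Killing in $\R^3_y$. Indeed, its symmetrized derivative vanishes on pairs of horizontal vectors because the submersion is Riemannian, on $(\xi,\xi)$ because $\xi h=0$, and on mixed pairs because $dh+h\kappa=0$. Moreover $Ku=0$.

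Set $\ell_j:=Ky_j$, an affine function which does not involve $y_j$. Suppose first that $\ell_j=0$ whenever $n_j\geq2$. Then $K$ is a Killing field in the Cartesian variables. It has bounded orbits, so it is a rotation.

Suppose next that $\ell_j\neq0$ for some $j$ with $n_j\geq2$. Since $K$ commutes with the gradients of basic functions, (\ref{eq:logy}) shows that $\nabla(\ell_j/y_j)$ is parallel to $K$. Comparing $j$-th components, we get
\[
K=\ell_j\,\partial_j-y_j\nabla\ell_j .
\]
If $\ell_j$ involves a variable $y_i$ with $n_i\geq2$, the same formula for the index $i$ shows that $K$ is a multiple of $y_i\partial_j-y_j\partial_i$. Otherwise $\ell_j$ is an affine function of the Cartesian variables. It is not constant, because $u$ is not independent of $x_j$.

In all cases, after a change of the Cartesian variables, $K$ is a multiple of some $y_i\partial_j-y_j\partial_i$. The blocks $i$ and $j$ can then be merged.
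\end{proof}

\subsection{Rigidity of block variables}

An {\em expression} is a nonlinear differential operator $u\mapsto a[u]$ built from $1$ and $u$ by linear combinations, products and Laplacians. Thus $\mathscr A(u)$ is the set of all $a[u]$.

\begin{proposition}
\label{pr:killing}
Let $u$ be a real analytic admissible solution and $\phi$ a real analytic Jacobi field. Assume that, on some nonempty open set, there is a vector field $\Xi$ such that
\begin{equation}
\dot a:=\partial_t\,a[u+t\phi]\big|_{t=0}=\Xi\,a[u]\qquad\text{for all expressions } a .
\label{eq:Xi}
\end{equation}
Then $\phi\in\mathcal Z(u)$.
\end{proposition}

\begin{proof}
Let $k$ be the rank of $u$ and let $y_1,\dots,y_k$ be given by Lemma~\ref{le:three}. The vectors $(da[u],\dot a)\in\R^{N+1}$ span a space of dimension at most $k$ at each point of an open set, hence at each point of $\Omega$ by analyticity. Write $x_j=y_j\omega_j$, with $\omega_j\in S^{n_j-1}$ if $n_j\geq2$ and $\omega_j=1$ otherwise. Let $U$ be the product of these spheres with a small ball in $y$, chosen so that on $U$ neither $u$ nor any $y_j$ vanishes and the $da[u]$ span the same space as $dy_1,\dots,dy_k$. On $U$ there is a unique field $\Xi=\sum\Xi_j\nabla y_j$ satisfying (\ref{eq:Xi}), and it is smooth.

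Applying (\ref{eq:Xi}) to $a$ and to $\Delta a$, we see that the commutator $[\Delta,\Xi]$ annihilates $\mathscr A(u)$. It therefore annihilates smooth functions of elements of $\mathscr A(u)$, and in particular $y_j$ and $y_iy_j$. This gives
\[
\partial_i\Xi_j+\partial_j\Xi_i=0,\qquad \Delta\Xi_j=-\frac{n_j-1}{y_j^2}\,\Xi_j .
\]
By the first equation, $\Xi_j=\alpha_j(\omega)+\sum_l\beta_{jl}(\omega)\,y_l$ with $\beta_{jl}=-\beta_{lj}$. Insert this in the second equation, and let $\Delta_i$ be the Laplacian of the $i$-th sphere, with $\Delta_i=0$ if $n_i=1$. The functions $y_i^{-2}$ and $y_ly_i^{-2}$ are linearly independent, so
\[
\Delta_i\alpha_j=-(n_i-1)\,\delta_{ij}\,\alpha_j,\qquad \Delta_i\beta_{jl}=-(n_i-1)(\delta_{ij}+\delta_{il})\,\beta_{jl}.
\]
Hence $\alpha_j=\tau_j\cdot\omega_j$ and $\beta_{jl}=\omega_j\cdot M_{jl}\,\omega_l$, with constant vectors $\tau_j$ and constant matrices $M_{jl}=-M_{lj}^t$, $M_{jj}=0$. The field $K$ with components $\tau_j+\sum_lM_{jl}x_l$ is Killing and satisfies $Ky_j=\Xi_j$. Thus $\phi=Ku$ on $U$, and then on $\Omega$.

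If $\Omega$ is bounded, $u$ solves a linear equation with the bounded potential $f(u)/u-1$. By unique continuation, $\nabla u\neq0$ on a dense subset of $\partial\Omega$. Since $Ku=0$ on $\partial\Omega$, the field $K$ is tangent to $\partial\Omega$.
\end{proof}

\begin{proposition}
\label{pr:congruent}
Let $u,u'$ be real analytic bound states, with $u$ admissible. Let $\Phi,\Phi'$ be reductions with the same image and the same coefficients in (\ref{eq:red}). Assume that $u=v\circ\Phi$ and $u'=v\circ\Phi'$ on their domains, for one function $v$. Then $u'=u\circ\gamma$ for an isometry $\gamma$.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_k$ be given by Lemma~\ref{le:three}. The elements of $\mathscr A(u)$ are functions of $\Phi$. Hence, on a smaller open set, $y_j=h_j(\Phi)$ and $u=\bar u(y)$. The functions $y_j':=h_j(\Phi')$ satisfy
\[
\nabla y_i'\cdot\nabla y_j'=\delta_{ij},\qquad \Delta y_j'=\frac{n_j-1}{y_j'},\qquad u'=\bar u(y').
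\]
By the theorem of Levi-Civita and Segre, $y_j'$ is affine if $n_j=1$, and otherwise it is the distance to an affine subspace of codimension $n_j$. Let $\Pi_j$ be the orthogonal projection on the $n_j$-dimensional space spanned by the values of $\nabla y_j'$. The orthogonality of the gradients on an open set gives $\Pi_i\Pi_j+\Pi_j\Pi_i=0$ for $i\neq j$. Taking the trace, we get $\Pi_i\Pi_j=0$. So $y'=y\circ\gamma$ for an isometry $\gamma$, and $u'=u\circ\gamma$ by analyticity.
\end{proof}

\section{Linear analysis}

Let $\X$ be the space of continuous functions $v$ on $\overline\Omega$ which vanish on $\partial\Omega$ and for which $e^{|x|/2}v$ tends to $0$ at infinity, with the norm $\|e^{|x|/2}v\|_{L^\infty}$. Let $\X^\infty$ be the Fr\'echet space $\X\cap C^\infty(\Omega)$. By the maximum principle, solutions and Jacobi fields are $O(e^{-3|x|/4})$, and so are their derivatives.

The operator $G:=(1-\Delta)^{-1}$ is bounded on $\X$. If $u$ is a solution, then $v\mapsto G(f'(u)v)$ is compact, because $f'(u)$ tends to $0$ at infinity when $\Omega=\R^N$. Let $\Pi$ be the $L^2$ projection on the space $\ker L$ of Jacobi fields. By the Fredholm alternative and interior regularity, there is a continuous operator $T$ on $\X^\infty$ such that
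\begin{equation}
LTh=h-\Pi h,\qquad v=TLv+\Pi v,
\label{eq:T}
\end{equation}
whenever $h$, $v$ and $Lv$ belong to $\X^\infty$.

Fix $R>0$. Let $\mathscr F_R$ be the separable Banach space of series $f(s)=\sum a_js^j$ with $\sum|a_j|R^j<\infty$ which satisfy the vanishing and parity conditions defining $\mathscr F$. For such $f$ we only consider solutions with $\|u\|_{L^\infty}<R$. They are real analytic in $\Omega$, and so are their Jacobi fields.

\begin{definition}
A {\em branch} is a smooth map $f\mapsto u$ from a nonempty open set $\mathcal U\subset\mathscr F_R$ to $\X$, such that $u$ is a nonzero solution of (\ref{eq:main}) for each $f$.
\end{definition}

By interior regularity, a branch is smooth with values in $\X^\infty$. If $\dim\ker L$ is constant, $\Pi$ and $T$ depend smoothly on $f$. We write $\partial_g$ for the derivative with respect to $f$ in the direction $g$, so that
\begin{equation}
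L\,\partial_gu=g(u).
\label{eq:dgu}
\end{equation}

We set $w:=u$, except in the odd case, where $w:=|u|$. Then $w$ solves (\ref{eq:main}) where it is nonzero. The same convention defines $w'$ and $w_t$ from $u'$ and $u_t$. A regular value $s\neq0$ of $w$ defines the front
\[
\Sigma=\{w=s\},\qquad \nu=\frac{\nabla w}{|\nabla w|},\qquad p=\frac12|\nabla w|^2,
\]
and $I(u,s)$ denotes the value on it of a local functional $I$. Below, $J$ is an open interval whose closure lies in $(-R,R)-\{0\}$, or in $(0,R)$ in the odd case, and consists of regular values of $w$ for all $f\in\mathcal U$ and all the branches considered.

\begin{definition}
\label{de:family}
A {\em jet of order $n=0,1,2$} along a branch is, respectively,
\[
u_t=u,\qquad u_t=u+t\phi,\qquad u_t=u+t\phi+\tfrac12t^2\psi ,
\]
where $\phi,\psi\in\X^\infty$ depend smoothly on $f$ and
\[
L\phi=0,\qquad L\psi=f''(u)\,\phi^2-\zeta,\qquad \zeta=\sum_{i=1}^d\mu_i\,\mathcal S(u)\phi_i .
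\]
Here the numbers $\mu_i$ and the Jacobi fields $\phi_i$ depend smoothly on $f$, and $\mathcal S(u)$ is a linear differential operator. Its coefficients are fixed smooth functions of $u$ and finitely many of its derivatives. They vanish unless $w$ lies in a fixed compact interval disjoint from $\overline J\cup\{0\}$.

A {\em family} is either a jet of order $n$ or a pair of branches $u,u'$ over the same set $\mathcal U$. For a functional $F$ we set, respectively,
\[
\Lambda F:=\partial_t^nF(u_t)\big|_{t=0},\qquad\text{or}\qquad \Lambda F:=F(u)-F(u').
\]
\end{definition}

For a local functional $I$, the quantity $\Lambda I$ is a smooth function of $(f,s)\in\mathcal U\times\overline J$. Setting $\zeta=0$ if $n\leq1$, every jet satisfies
\begin{equation}
-\Delta u_t+u_t-f(u_t)=-\tfrac12t^2\zeta+O(t^{n+1}).
\label{eq:jet}
\end{equation}

We have no control on the component of $\partial_gu$ in $\ker L$, so we work modulo finite dimensional spaces. A sequence in a Fr\'echet space is {\em negligible} if it is the sum of a sequence tending to $0$ and a sequence contained in a finite dimensional subspace. Sums and continuous linear images of negligible sequences are negligible. By (\ref{eq:T}), a sequence $v_\lambda\in\X^\infty$ is negligible as soon as $Lv_\lambda$ is. We extend $\partial_g$ to complex $g$ by linearity.

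\begin{proposition}
\label{pr:wkb}
Fix a family, $f\in\mathcal U$ and $\eta\in C^\infty_c(J)$. There are polynomials $g_\lambda\in\mathscr F_R+i\mathscr F_R$, $\lambda\in{\bf N}$, such that $g_\lambda(s)-\eta(s)e^{i\lambda s}$ tends to $0$ uniformly on $J$ and, for each local functional $I$, the sequence $\partial_{g_\lambda}\Lambda I(f,\cdot)$ is negligible in $C(\overline J)$.
\end{proposition}

\begin{proof}
Let $\bar g_\lambda(s):=\eta(s)e^{i\lambda s}$, extended to an odd function in the odd case. Choose $g_\lambda$ so that $g_\lambda-\bar g_\lambda$ tends to $0$ in $C^\infty[-R,R]$. It is enough to treat jets, since a pair of branches consists of two jets of order $0$.

Let $L_t:=-\Delta+1-f'(u_t)$. We have
\[
L_t(e^{i\lambda w_t}\alpha)=e^{i\lambda w_t}\left(\lambda^2|\nabla w_t|^2\alpha-i\lambda\,(2\nabla w_t\cdot\nabla\alpha+\alpha\,\Delta w_t)+L_t\alpha\right),
\]
and $\nabla w_t\neq0$ on $w_t^{-1}(\overline J)$ for small $t$. So the equation $L_t(e^{i\lambda w_t}\alpha)=\bar g_\lambda(u_t)$ has a formal solution $\alpha=\sum_{j\geq2}\lambda^{-j}\alpha_j(t,x)$, found by successive divisions by $|\nabla w_t|^2$. Each $\alpha_j$ is supported where $w_t\in\operatorname{supp}\eta$. Borel summation gives functions $h_\lambda=e^{i\lambda w_t}\tilde\alpha_\lambda$, supported in the same set, such that $\lambda^2\tilde\alpha_\lambda$ is bounded and $L_th_\lambda-\bar g_\lambda(u_t)$ tends to $0$, both in $C^\infty$ with respect to $(t,x)$.

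Let $z_\lambda:=\partial_{g_\lambda}u_t-h_\lambda$ and $z^j_\lambda:=\partial_t^jz_\lambda|_{t=0}$. We claim that $z_\lambda^j$ is negligible in $\X^\infty$ for $j\leq n$. Differentiating (\ref{eq:jet}) in the direction $g_\lambda$ gives
\[
Lz^j_\lambda=\sum_{l<j}V_{jl}\,z^l_\lambda-\delta_{j2}\,\partial_{g_\lambda}\zeta+o(1)\qquad\text{in }\X^\infty,
\]
where the $V_{jl}$ are fixed, smooth and bounded. This proves the claim for $j\leq1$. In particular, the claim holds for each of the jets $u+t\phi_i$. Now $\partial_{g_\lambda}\zeta$ is the sum of a combination of the functions $\mathcal S(u)\phi_i$ and of fixed differential operators applied to $\partial_{g_\lambda}u$ and $\partial_{g_\lambda}\phi_i$. The coefficients of these operators are supported in a compact set near which the functions $h_\lambda$ vanish. Hence $\partial_{g_\lambda}\zeta$ is negligible, and the claim follows for $j=2$.

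A variation $v$ of $w$ moves the front with velocity $V=-v/|\nabla w|$, $W=\nabla w\cdot\nabla v+V\,\nu\cdot\nabla p$. After integration by parts on the closed hypersurface $\{w_t=s\}$, we therefore have
\[
\partial_{g_\lambda}I(u_t,s)=\int_{\{w_t=s\}}(\sigma_0+\sigma_1\,\nu\cdot\nabla)(h_\lambda+z_\lambda),
\]
with smooth coefficients $\sigma_0,\sigma_1$ independent of $\lambda$. On this hypersurface, the phase of $h_\lambda$ is the constant $e^{i\lambda s}$, which does not depend on $t$. So the contribution of $h_\lambda$ is $O(1/\lambda)$, together with its derivatives in $t$. The $n$-th derivative at $t=0$ of the contribution of $z_\lambda$ is a continuous linear function of $z^0_\lambda,\dots,z^n_\lambda$ with values in $C(\overline J)$. It is therefore negligible.
\end{proof}

\section{Identities along a family}

\subsection{Propagation of identities}

Given a family, let $\mathcal O$ be the space of local functionals $I$ such that $\Lambda I=0$ on $\mathcal U\times J$.

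\begin{proposition}
\label{pr:stable}
The space $\mathcal O$ is stable under $X_\chi$ for all $\chi\in C^\infty(0,\infty)$ and under $Y_b$ for all $b\in\mathcal Y$.
\end{proposition}

\begin{proof}
As $s$ increases, the level set of a function $w$ moves with normal velocity $V=(2p)^{-1/2}$, and
\[
W=V\,\nu\cdot\nabla p=\nabla^2w(\nu,\nu)=\Delta w-H\sqrt{2p}.
\]
Set $X:=X_{\sqrt{2p}}$. Since $\zeta=0$ near $w^{-1}(\overline J)$, (\ref{eq:jet}) gives $\Delta w_t=w_t-f(w_t)+O(t^{n+1})$ there. Hence, for $I\in\mathcal O$,
\begin{equation}
0=\partial_s\Lambda I=\Lambda XI+(s-f(s))\,\Lambda Y_1I\qquad\text{on }\mathcal U\times J .
\label{eq:control}
\end{equation}
Differentiate (\ref{eq:control}) in the direction $g_\lambda$. By Proposition~\ref{pr:wkb}, the sequence
\[
\eta(s)\,e^{i\lambda s}\,\Lambda Y_1I(f,s)
\]
is negligible in $L^2(J)$. Being bounded, it has a convergent subsequence. But it tends weakly to $0$ and has constant norm, so it vanishes. Since $f$ and $\eta$ are arbitrary, $Y_1I\in\mathcal O$. Then $XI\in\mathcal O$ by (\ref{eq:control}).

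By Lemma~\ref{le:bracket}, $\mathcal O$ is stable under $X_\chi$ for $\chi(p)=p^{1/2-j}$, $j\geq0$. These functions span a dense subspace of $C^\infty(0,\infty)$, and $\Lambda X_\chi I(f,s)$ is continuous in $\chi$. So $\mathcal O$ is stable under all the $X_\chi$. By Lemma~\ref{le:bracket} again, the vector space of those $b$ for which $Y_b\mathcal O\subset\mathcal O$ is stable under all the $P_k$. It contains $1$, so it contains $\mathcal Y$.
\end{proof}

We say that a family is {\em balanced} if
\[
\Lambda\int_\Omega\hat g(u)\,dx=0\qquad\text{for all } f\in\mathcal U,\ g\in\mathscr F_R .
\]

\begin{corollary}
\label{co:laws}
For a balanced family, $\Lambda\int_\Sigma\chi(p,b_1,\dots,b_m)=0$ on $\mathcal U\times J$ for all $b_1,\dots,b_m\in\mathcal B$ and all smooth $\chi$.
\end{corollary}

\begin{proof}
Approximation in $C^2[-R,R]$ by functions $\hat g$, which vanish at $0$, gives $\Lambda\int_\Omega\eta(w)\,dx=0$ for $\eta\in C^\infty_c(J)$. By the coarea formula, $\int_\Sigma p^{-1/2}\in\mathcal O$. Applying powers of $Y_1$ and using density, we get $\int_\Sigma\chi(p)\in\mathcal O$ for all $\chi$. For $b_1,\dots,b_m\in\mathcal Y$, the space $\mathcal O$ then contains
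\[
Y_{b_1}\cdots Y_{b_m}\int_\Sigma\chi(p)=\int_\Sigma\chi^{(m)}(p)\,b_1\cdots b_m .
\]
This proves the statement for polynomials, and the general case follows by density.
\end{proof}

\subsection{Relations between the invariants}
\label{se:rel}

Consider one branch, or a pair of branches. By Sard's theorem, there are pairs $(f,s)$ such that $s\neq0$ is a value of $w$ and is a regular value for each branch. Let $r\leq N-1$ be the largest integer for which there exist such a pair $(f_0,s_0)$ and $c_1,\dots,c_r\in\mathcal Y$ with $dc_1\wedge\dots\wedge dc_r\not\equiv0$ on one of the corresponding level sets. We allow $r=0$. We fix these data, and we shrink $\mathcal U$ around $f_0$ and choose $J$ around $s_0$.

For a curvature scalar $e$, let $e[u](x)$ be the value at $x$ of $e$ on the level set of $w$ through $x$. We also set $p[u]:=\frac12|\nabla u|^2$ and $c_0[u]:=w$, and we often omit $u$. Define
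\[
\mathcal C:=\mathcal B_c\cup\{p\},\qquad \Omega_c:=\{x\in w^{-1}(J):\ \Gamma(x)\text{ is positive definite}\}.
\]
The map $(c_0,\dots,c_r)$ is a real analytic submersion on $\Omega_c$.

\begin{lemma}
\label{le:basic}
For each branch and each $f\in\mathcal U$, every $e\in\mathcal C$ is locally a function of $c_0,\dots,c_r$ on $\Omega_c$.
\end{lemma}

\begin{proof}
We must show that $dc_1\wedge\dots\wedge dc_r\wedge de=0$ on the level sets. For $e\in\mathcal Y$ this is the maximality of $r$, and it follows for $e\in\mathcal B_c$ since $\delta>0$ on $\Omega_c$.

To treat $p$, take $m$ so large that each $c_i'$ has order less than $2m$, and set
\[
\Theta:=dc_1\wedge\dots\wedge dc_r\wedge dH_m,\qquad I:=\int_\Sigma|\Theta|^2 .
\]
Then $I$ vanishes along the branch. By Proposition~\ref{pr:stable} for the jet of order $0$, so does $X_\chi^2I$. At a front where $\Theta\equiv0$ we have $X_\chi^2I=2\int_\Sigma|\dot\Theta|^2$, where $\dot\Theta$ is the variation of $\Theta$ for the normal velocity $V=\chi'(p)$. Hence $\dot\Theta=0$ for every $\chi$. Given $x\in\Sigma$, choose $\chi'(p)=(p-p(x))^{2m+1}$. The derivatives of $V$ of order at most $2m$ vanish at $x$, so Lemma~\ref{le:W} gives
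\[
0=\dot\Theta(x)=(2m+1)!\,|dp|^{2m}\,dc_1\wedge\dots\wedge dc_r\wedge dp ,
\]
all differentials being taken on $\Sigma$.
\end{proof}

We can thus write $de=\sum_{i=0}^r(\partial_ie)\,dc_i$ on $\Omega_c$. For $e\in\mathcal C$ we define a linear differential operator on $\Omega_c$ by
\[
\mathcal R_ev:=\partial_t\,e[u+tv]\big|_{t=0}-\sum_{i=0}^r(\partial_ie)\ \partial_t\,c_i[u+tv]\big|_{t=0}.
\]
It measures how much the variation $v$ breaks the relation between $e$ and $c_0,\dots,c_r$. The $\partial_ie$ are obtained by projecting $\nabla e$ on the span of the $\nabla c_i$, so the coefficients of $\mathcal R_e$ are smooth functions of finitely many derivatives of $u$. By Euclidean invariance,
\begin{equation}
\mathcal R_e(Ku)=0\qquad\text{for every Killing field } K.
\label{eq:RK}
\end{equation}

A {\em signature} is a map of the form
\[
\beta[u]:=(c_0,\dots,c_r,p,\Gamma,e^1,\dots,e^m)[u],\qquad e^1,\dots,e^m\in\mathcal C .
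\]
Let $\mathcal P$ be the open subset of its target where $c_0\in J$, $p>0$ and $\Gamma$ is positive definite. If $\chi\in C^\infty_c(\mathcal P)$, then $\delta$ is bounded below on the support of $\chi$. By Proposition~\ref{pr:algebra}, $\chi(\beta)$ is therefore a smooth function of $w$, $p$ and finitely many elements of $\mathcal B$. Corollary~\ref{co:laws} and the coarea formula show that a balanced family satisfies
\begin{equation}
\Lambda\int_{\{w=s\}}\chi(\beta)=0\quad(s\in J),\qquad\qquad \Lambda\int_\Omega\chi(\beta)\,dx=0 .
\label{eq:laws}
\end{equation}
By a {\em cutoff} we mean a function $\eta(w,p,\Gamma)$, where $\eta$ is smooth and compactly supported in the set defined by the same three conditions.

\begin{lemma}
\label{le:square}
Fix $f\in\mathcal U$. Assume that the smooth functions $v,v',v''\in\X$ satisfy
\[
\partial_t\partial_{t'}\Big|_{t=t'=0}\int_\Omega\chi\big(\beta[u+tv+t'v'+tt'v'']\big)\,dx=0
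\]
for every signature and every $\chi\in C^\infty_c(\mathcal P)$. Then $\int_\Omega\eta\,\mathcal R_ev\,\mathcal R_ev'\,dx=0$ for every $e\in\mathcal C$ and every cutoff $\eta$.
\end{lemma}

\begin{proof}
Take the signature with $m=1$ and $e^1=e$. The map $\beta[u]:\Omega_c\to\mathcal P$ is proper. By Lemma~\ref{le:basic}, its image $S$ is locally a finite union of real analytic graphs over the variables $(c_0,\dots,c_r)$. Let $S'$ be the closed subset of points near which $S$ is not a single graph. Two distinct analytic graphs over a ball meet above a null set, so $\beta^{-1}(S')$ has measure zero.

Near a point of $S-S'$, the set $S$ satisfies one relation $e=\theta(c_0,\dots,c_r)$. Take $\chi=\frac12\chi_0\,(e-\theta(c_0,\dots,c_r))^2$, with $\chi_0$ supported near this point. The assumption becomes
\[
\int_\Omega\chi_0(\beta)\,\mathcal R_ev\,\mathcal R_ev'\,dx=0 .
\]
By a partition of unity, this holds for all $\chi_0\in C^\infty_c(\mathcal P-S')$. By dominated convergence, it holds for all $\chi_0\in C^\infty_c(\mathcal P)$. Every cutoff is of the form $\chi_0(\beta)$.
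\end{proof}

\subsection{From relations to reductions}

Fix $f\in\mathcal U$ and $x_0\in\Omega_c$. Let $s:=w(x_0)$ and $\Sigma:=\{w=s\}$. Choose a real analytic chart of $\Sigma$ near $x_0$ in which $c=(c_1,\dots,c_r)$ is the projection of a product of two balls on its first factor. By Lemma~\ref{le:basic}, in this chart
\begin{equation}
e=\theta_e(c)\qquad\text{for all } e\in\mathcal C,
\label{eq:theta}
\end{equation}
where the functions $\theta_e$ are real analytic on the same ball.

\begin{proposition}
\label{pr:extend}
\begin{itemize}
\item[(i)] Near $x_0$ we have $w=v\circ\Phi$, where $\Phi$ is a reduction and $\Phi(x_0)=(0,c(x_0))$. The germs of $v$, $\mathsf g^{ij}$ and $\mathsf b^i$ at this point are determined by $f$, $s$ and the germs of the $\theta_e$ at $c(x_0)$.
\item[(ii)] Assume that $u$ is admissible. If a Jacobi field $\phi$ satisfies $\mathcal R_e\phi=0$ for all $e\in\mathcal C$ on a neighborhood of $x_0$, then $\phi\in\mathcal Z(u)$.
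\end{itemize}
\end{proposition}

\begin{proof}
We treat both parts together, taking $\phi=0$ for (i). Let $u_t:=u+t\phi$ and $\Sigma_t:=\{w_t=s\}$. All functions below are real analytic in $(x,t)$ near $(x_0,0)$. By assumption,
\begin{equation}
e=\theta_e(c)+O(t^2)\quad\text{on }\Sigma_t,\qquad\text{for all } e\in\mathcal C .
\label{eq:thetat}
\end{equation}
Let $\rho$ be the signed distance to $\Sigma_t$ and $\pi$ the nearest point projection on $\Sigma_t$. For $e\in\mathcal B_c$, let $\tilde e(x)$ be the value of $e$ at $x$ on the hypersurface parallel to $\Sigma_t$ through $x$. Then
\[
\tilde e=\sum_{j\geq0}\frac{\rho^j}{j!}\,(\partial_\nu^je)\circ\pi ,
\]
and $\partial_\nu^je\in\mathcal B_c$. Apply (\ref{eq:thetat}) to each coefficient. We find that, up to $O(t^2)$, $\tilde e$ is a function of $(\rho,c\circ\pi)$ which does not depend on $t$ and is determined by the functions $\theta$. This applies to the components of
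\[
\Phi_t:=(\rho,\tilde c_1,\dots,\tilde c_r).
\]
Since $\tilde c=c$ when $\rho=0$, the maps $\Phi_t$ and $(\rho,c\circ\pi)$ differ by a fixed local diffeomorphism, up to $O(t^2)$. So $\Phi_t$ is a submersion and each $\tilde e$ is a fixed function of $\Phi_t$, up to $O(t^2)$.

In Fermi coordinates, $|\nabla\rho|=1$, while the functions $\Delta\rho$, $\nabla\rho\cdot\nabla\tilde c_i$, $\nabla\tilde c_i\cdot\nabla\tilde c_j$ and $\Delta\tilde c_i$ are the extensions $\tilde e$ of
\[
H,\qquad \partial_\nu c_i,\qquad \Gamma_{ij}+\partial_\nu c_i\,\partial_\nu c_j,\qquad \Delta_\Sigma c_i+\partial_\nu^2c_i+H\,\partial_\nu c_i .
\]
These belong to $\mathcal B_c$ by Proposition~\ref{pr:algebra}. Hence $\Phi_t$ satisfies (\ref{eq:red}) up to $O(t^2)$, with coefficients independent of $t$ and $\mathsf g^{00}=1$.

By the Cauchy--Kovalevskaya theorem, there is a unique analytic solution of
\[
\mathsf g^{ij}\partial_i\partial_jv+\mathsf b^i\partial_iv-v+f(v)=0,\qquad v(0,c)=s,\qquad \partial_0v(0,c)=\sqrt{2\theta_p(c)} .
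\]
Up to $O(t^2)$, both $v\circ\Phi_t$ and $w_t$ solve (\ref{eq:main}) and they have the same Cauchy data on $\Sigma_t$. Uniqueness gives $w=v\circ\Phi_0$, which proves (i). The derivative of $w_t-v\circ\Phi_t$ at $t=0$ solves the linearized equation with zero Cauchy data on $\Sigma$, so it vanishes too. Thus $w_t=v\circ\Phi_t+O(t^2)$.

It follows by induction that, for every expression $a$, the function $a[u_t]$ is a fixed function of $\Phi_t$ up to $O(t^2)$. Hence (\ref{eq:Xi}) holds for any field $\Xi$ with $d\Phi_0(\Xi)=\partial_t\Phi_t|_{t=0}$. Proposition~\ref{pr:killing} gives (ii).
\end{proof}

\section{Rigidity of branches}

\begin{proposition}
\label{pr:nondeg}
There is no branch consisting of admissible, degenerate solutions.
\end{proposition}

\begin{proof}
Assume that there is one. Since $\dim\ker L$ is upper semicontinuous, we may assume that it is constant. Choose $f_0$, $J$ and $c$ as in \S\ref{se:rel}. Choose Jacobi fields $\phi_1,\dots,\phi_d$, $d\geq1$, which depend smoothly on $f$ and form at $f_0$ a basis of a complement of $\mathcal Z(u)$ in $\ker L$. For $f$ near $f_0$, they span $\ker L$ together with $\mathcal Z(u)$. We shrink $\mathcal U$ around $f_0$ whenever needed.

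\medskip
\noindent{\em Step 1: first order identities.}
By (\ref{eq:dgu}), $\int g(u)\phi_i=\int\partial_gu\,L\phi_i=0$. So the jet $u+t\phi_i$ is balanced, and (\ref{eq:laws}) gives
\[
\partial_t\Big|_{t=0}\int_\Omega\chi(\beta[u+t\phi_i])\,dx=0\qquad\text{for all } f\in\mathcal U .
\]
Differentiating in $f$, we obtain the assumption of Lemma~\ref{le:square} for $v=\phi_i$, $v'=\partial_gu$ and $v''=\partial_g\phi_i$. Hence, for all $f\in\mathcal U$, $g\in\mathscr F_R$, $e\in\mathcal C$ and all cutoffs $\eta$,
\begin{equation}
\int_\Omega\eta\ \mathcal R_e\phi_i\ \mathcal R_e(\partial_gu)\,dx=0 .
\label{eq:orth}
\end{equation}

\medskip
\noindent{\em Step 2: a jet of order two.}
Choose open intervals $J_1,J_2\subset J$ with disjoint closures, both contained in $w(\Omega_c)$ when $f=f_0$. Fix a cutoff $\eta\geq0$ which is supported in $w\in J_1$ and is not identically zero on $\Omega_c$ when $f=f_0$. For a finite set $E\subset\mathcal C$, define
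\[
\mathcal S(u):=\sum_{e\in E}\mathcal R_e^*\,\eta\,\mathcal R_e .
\]
At $f_0$, Proposition~\ref{pr:extend} shows that no nonzero combination of the $\phi_i$ is annihilated on $\{\eta>0\}$ by all the $\mathcal R_e$. We can therefore choose $E$ so that the matrix $\int\phi_j\,\mathcal S(u)\phi_i$ is positive definite at $f_0$, and hence near $f_0$. Then there are numbers $\mu_i$, smooth in $f$, such that
\[
f''(u)\,\phi_1^2-\zeta,\qquad\text{where}\quad\zeta:=\sum_i\mu_i\,\mathcal S(u)\phi_i ,
\]
is orthogonal to $\phi_1,\dots,\phi_d$.

This function is also orthogonal to $\mathcal Z(u)$. For $\zeta$ this follows from (\ref{eq:RK}). For the other term it is a known cancellation, see \cite{CY}:
\[
\int f''(u)\,\phi_1^2\,Ku=-2\int f'(u)\,\phi_1\,K\phi_1=-\int K\big(\phi_1^2+|\nabla\phi_1|^2\big)=0 .
\]
Therefore $\psi:=T(f''(u)\phi_1^2-\zeta)$ solves $L\psi=f''(u)\phi_1^2-\zeta$, and $u+t\phi_1+\frac12t^2\psi$ is a jet of order $2$ relative to the interval $J_2$.

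\medskip
\noindent{\em Step 3: second order identities.}
Differentiate $L\phi_1=0$ in the direction $g$ and integrate against $\phi_1$. This gives
\[
\int\big(f''(u)\,\partial_gu+g'(u)\big)\,\phi_1^2=0 .
\]
Moreover $\int\zeta\,\partial_gu=0$ by (\ref{eq:orth}). Using (\ref{eq:dgu}), we obtain
\[
\int g(u)\,\psi+g'(u)\,\phi_1^2=\int\partial_gu\,\big(f''(u)\phi_1^2-\zeta\big)+g'(u)\,\phi_1^2=0 .
\]
So the jet of order $2$ is balanced. By (\ref{eq:laws}) on $J_2$, Lemma~\ref{le:square} applies with $v=v'=\phi_1$ and $v''=\psi$. It gives $\mathcal R_e\phi_1=0$ on $\Omega_c\cap w^{-1}(J_2)$ for all $e\in\mathcal C$. By Proposition~\ref{pr:extend}, $\phi_1\in\mathcal Z(u)$ at $f_0$, which contradicts the choice of $\phi_1$.
\end{proof}

\begin{proposition}
\label{pr:energy}
Let $\Omega=\R^N$. Let $u,u'$ be two branches over $\mathcal U$ such that, for all $f\in\mathcal U$, $u$ is admissible and $\mathcal E(u)=\mathcal E(u')$. Then $u$ and $u'$ are congruent for some $f\in\mathcal U$.
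\end{proposition}

\begin{proof}
Since $u$ is a critical point of the energy, $\partial_g(\mathcal E(u))=-\int\hat g(u)$, and similarly for $u'$. So the pair is balanced. Choose $f_0$, $s_0$ and $c$ as in \S\ref{se:rel}. Let $\Sigma,\Sigma'$ be the two level sets for $(f_0,s_0)$, and let $\Sigma_c,\Sigma_c'$ be the subsets where $\Gamma$ is positive definite. By the first identity in (\ref{eq:laws}), every signature has the same image on $\Sigma_c$ and on $\Sigma'_c$. In particular both sets are nonempty. Since $\Sigma'$ is compact, for each $x\in\Sigma_c$ there is a point of $\Sigma_c'$ at which all the $e\in\mathcal C$ take the same values as at $x$.

Take a chart of $\Sigma_c$ as in (\ref{eq:theta}), and cover $\Sigma'_c$ by countably many such charts. For one of them, the set of $c$ where $\theta_e(c)=\theta'_e(c)$ for all $e\in\mathcal C$ has positive measure. (If $r=0$, it is simply nonempty.) By analyticity, $\theta_e=\theta'_e$ on the intersection of the two balls, for all $e$. By Proposition~\ref{pr:extend}, we have $w=v\circ\Phi$ and $w'=v\circ\Phi'$ on suitable open sets, where $\Phi$ and $\Phi'$ are reductions with the same image and the same coefficients. We conclude by Proposition~\ref{pr:congruent}, after changing signs if necessary in the odd case.
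\end{proof}

\section{The proof of the main results}

It remains to produce branches. This is done by the following selection lemma.

\begin{lemma}
\label{le:select}
Let $\mathcal D$ be the common zero set of a collection of real analytic functions on an open subset of $\mathscr F_R\times\R^d$. If the projection of $\mathcal D$ on $\mathscr F_R$ is not meagre, then $\mathcal D$ contains the graph of an analytic map defined on a nonempty open subset of $\mathscr F_R$.
\end{lemma}

\begin{proof}
We use induction on $d$. By separability, we may assume that the open set is a product of balls. If all the functions vanish identically, take a constant map. Otherwise let $h(f,\xi)$ be one which does not. The set of $f$ such that $h(f,\cdot)\equiv0$ is closed and nowhere dense, so this case cannot occur if $d=0$.

For any other $f$, each zero of $h(f,\cdot)$ has finite order. It therefore lies in one of the sets $\{\partial_\xi^\alpha h=0,\ \partial_{\xi_i}\partial_\xi^\alpha h\neq0\}$. These sets are covered by countably many analytic graphs, on each of which one coordinate $\xi_i$ is a function of $f$ and of the other coordinates. One of these graphs meets $\mathcal D$ in a set with nonmeagre projection. We restrict all the functions to it and apply the induction hypothesis.
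\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and \ref{th:domain}]
Fix the sizes $n_1,\dots,n_k$ of the blocks; there are finitely many choices. Consider the quadruples $(f,u,z,\gamma)$, where $u,z\in\X$ are nonzero and $\gamma$ is an isometry, such that $u=Gf(u)$ and $u$ is annihilated by the block rotations in the coordinates defined by $\gamma$. If $k\geq4$, we also require the rank of $u$ to be at least $k$. We say that the quadruple is {\em bad of the first kind} if
\[
z=G(f'(u)z),\qquad \int z\,Ku=0\quad\text{for all } Ku\in\mathcal Z(u).
\]
When $\Omega=\R^N$, we say that it is {\em bad of the second kind} if
\[
z=Gf(z),\qquad \mathcal E(z)=\mathcal E(u),\qquad z\text{ is not congruent to }u .
\]
We must show that the set of $f$ which occur in a bad quadruple is meagre.

We first take $f\in\mathscr F_R$. The two equations for $(u,z)$ are analytic and their differential in $(u,z)$ is Fredholm. The other equalities are analytic too. To see this, write the symmetry condition in the sense of distributions, replace $Ku$ by $KGf(u)$, and write $\mathcal E(u)=\int\frac12uf(u)-\hat f(u)$. The remaining conditions are open in the set of solutions. For the rank, this follows from interior regularity. For noncongruence, it follows from the properness of the action of the isometries on nonzero functions tending to $0$ at infinity.

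By the Liapunov--Schmidt reduction, the bad quadruples of each kind are thus parametrized by countably many sets $\mathcal D$ as in Lemma~\ref{le:select}. If one of these had a nonmeagre projection, the lemma would give a branch contradicting Proposition~\ref{pr:nondeg}, or a pair of branches contradicting Proposition~\ref{pr:energy}. Hence the $f\in\mathscr F_R$ which occur in no bad quadruple are dense in $\mathscr F_R$.

We now pass to $\mathscr F$. For $M\in{\bf N}$, let $\mathcal N_M$ be the set of $f\in\mathscr F$ which occur in a bad quadruple whose solutions are bounded by $M$ in absolute value. This condition only depends on the restriction of $f$ to $[-M,M]$. For $j\in{\bf N}$, impose in addition
\[
|u|+|z|\leq j\,e^{-3|x|/4},\qquad |\gamma(0)|\leq j .
\]
By elliptic estimates, the quadruples satisfying these bounds and the equalities above project properly on $\mathscr F$, for $C^\infty$ convergence on compact sets. The remaining open conditions define a countable union of closed subsets. Hence $\mathcal N_M$ is a countable union of closed sets, for either topology.

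The complement of $\mathcal N_M$ is dense. Indeed, any $f\in\mathscr F$ can be approximated in $C^\infty[-M-1,M+1]$ by polynomials of $\mathscr F_{M+2}$, and hence by functions $\tilde f\in\mathscr F_{M+2}$ which occur in no bad quadruple. Let $\chi$ be a fixed even function, equal to $1$ on $[-M,M]$ and supported in $[-M-1,M+1]$. Then $f+\chi\,(\tilde f-f)$ does not belong to $\mathcal N_M$, and it is close to $f$ in either topology. Thus $\bigcup_M\mathcal N_M$ is meagre.

Finally, in a bounded domain, the zero solution is nondegenerate unless $f'(0)-1$ is a Dirichlet eigenvalue, which is a closed and nowhere dense condition. The last assertion of Theorem~\ref{th:domain} is proved in Example~9.2 below.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
The injectivity of the energy is Theorem~\ref{th:main}(ii). Let $u_n$ be bound states converging uniformly to a bound state $u$. By the maximum principle they decay uniformly, so they converge in $L^2$. Replace $u_n$ by an image under an isometry which is closest to $u$ in $L^2$. Then $u_n-u$ is orthogonal to $\mathcal Z(u)=\ker L$. It still tends to $0$ in $L^2$, and also uniformly, since the gradients are bounded. Hence
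\[
\|u_n-u\|_{L^2}\leq C\,\|L(u_n-u)\|_{L^2}\leq C'\,\|u_n-u\|_{L^\infty}\|u_n-u\|_{L^2},
\]
and $u_n=u$ for large $n$. So the moduli space is discrete. It is countable because it is also separable.
\end{proof}

\section{Examples and higher dimensional problems}

We first give two criteria for a solution to have rank $N$.

\medskip
\noindent{\bf Example 9.1:} Assume that $u$ has a critical point at which the eigenvalues $\lambda_1,\dots,\lambda_N$ of the Hessian are distinct and nonzero. Define $a_1:=u$ and $a_{j+1}:=\nabla u\cdot\nabla a_j$. In principal coordinates centered at this point, $a_j$ has no linear part and its quadratic part is $2^{j-2}\sum_i\lambda_i^jx_i^2$. By Vandermonde's formula, the leading term of the Jacobian of $(a_1,\dots,a_N)$ is a nonzero multiple of $x_1\cdots x_N$. So $u$ has rank $N$.

\medskip
\noindent{\bf Example 9.2:} Assume that $\Omega$ is bounded and that $\tr A,\dots,\tr A^{N-1}$ have independent differentials at a point of $\partial\Omega$. Let $u$ be a nonzero solution; it is smooth up to the boundary. By unique continuation we may assume that $\nabla u\neq0$ at this point. The same independence then holds on the level sets of $u$ in an open subset of $\Omega$. Choose a point of this subset near which the reduction of $u$ is defined, with values in $\R^k$. The signed distance $\rho$ to the level set through this point is basic, since it is the pullback of a signed distance in the base. By (\ref{eq:riccati}), the $N$ independent functions $\rho,\tr\nabla^2\rho,\dots,\tr(\nabla^2\rho)^{N-1}$ are basic. Hence $k=N$ and $u$ is admissible.

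\medskip

Admissibility was only used through Propositions~\ref{pr:killing} and \ref{pr:congruent}. In high dimensions there are many reductions besides block variables, and they have not been classified. The Clifford systems of Ferus, Karcher and M\"unzner \cite{FKM}, see also Radeschi \cite{Ra}, give noncongruent reductions with the same coefficients. They show that Theorem~\ref{th:main}(ii) cannot hold for all bound states in all dimensions.

\begin{proposition}
Let $N=16$ and $f_0(s):=s\,((1+s^2)^{1/20}-1)$. For every odd $f\in\mathscr F$ in a Whitney neighborhood of $f_0$, equation (\ref{eq:main}) has two noncongruent bound states with the same energy.
\end{proposition}

\begin{proof}
Let $S_0,\dots,S_4$ be a basis of the traceless Hermitian $2\times2$ quaternionic matrices with $S_iS_j+S_jS_i=2\delta_{ij}$. They act on $\R^8={\bf H}^2$, and $S_0\cdots S_4=\pm{\rm Id}$. On $\R^{16}$, let $q_i$ and $q_i'$ be the quadratic forms of $Q_i:=S_i\oplus S_i$ and $Q_i':=S_i\oplus(-S_i)$. Set $\Phi:=(|x|^2,q)$ and $\Phi':=(|x|^2,q')$. If $x$ is viewed as a $2\times2$ quaternionic matrix, then $\Phi(x)$ encodes $xx^*$. So the fibers of $\Phi$ are the orbits of $Sp(2)$ acting on the right, and its components span the invariant quadratic forms.

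Both maps satisfy (\ref{eq:red}) with the same coefficients, since $\nabla q_i\cdot\nabla q_j=4\delta_{ij}|x|^2$ and $\Delta q_i=0$, and likewise for $q'$. They push Lebesgue measure to the same measure. Indeed, the Laplace transforms agree, because $\sum\tau_iQ_i$ and $\sum\tau_iQ_i'$ both have the eigenvalues $\pm|\tau|$ with multiplicity $8$. Hence $v\circ\Phi\mapsto v\circ\Phi'$ is an isometry between closed subspaces of $L^2$. It commutes with $\Delta$ on the products of $e^{-|x|^2/2}$ with polynomials in $\Phi$. These form a dense invariant set of analytic vectors for $\Delta$ in the subspace. So both subspaces are invariant under $G$, and the isometry commutes with $G$. The same argument applies to each of the changes of sign $q_i\mapsto-q_i$.

Let $\mathcal H\neq\{0\}$ be the space of functions $v\circ\Phi\in H^1$ with $v$ odd in each $q_i$. Assume that $\sup|f'-f_0'|$ is small. Then $f(u)\in L^2$ for $u\in H^1$, so the gradient $u-Gf(u)$ of the energy preserves $\mathcal H$. The embedding of $\mathcal H$ in $L^m$ is compact for $2<m<16/7$, because the nonzero orbits of $Sp(2)$ are infinite \cite[Chapter 1]{Wi}. Moreover $\frac{21}{10}\hat f_0(s)\leq sf_0(s)$, so $\frac{21}{10}\hat f(s)\leq sf(s)+\epsilon s^2$ with $\epsilon$ small. The mountain pass theorem thus gives a bound state $u=v\circ\Phi\in\mathcal H$, and $v$ is continuous. Then $u':=v\circ\Phi'$ satisfies $u'=Gf(u')$. It has the same distribution function as $u$, hence the same energy.

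Assume that $u=\pm u'\circ\gamma$. Both functions are even, so $\gamma$ is linear, and $u$ vanishes on the five quadrics $q_i'\circ\gamma=0$. The zero set of $u$ is invariant under $Sp(2)$ and has empty interior by unique continuation. So each quadric is invariant, and so is each form $q_i'\circ\gamma$, the group being compact and connected. These forms are traceless, so $\gamma^{-1}Q_i'\gamma=\sum_jM_{ij}Q_j$, and the Clifford relations give $M\in O(5)$. Then $Q_0'\cdots Q_4'=\pm{\rm Id}$. This is impossible, since this product has trace zero.
\end{proof}

\end{document}
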